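\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Zero fibers via binary forms and Euler weights]{Zero fibers of quaternionic quotient singularities via binary forms and Euler weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a quaternionic reflection group of rank $n$ with $N$ reflections, and put $g=2N/n$. Cartaya and Griffeth proved that the zero-fiber ring of $W$ has a quotient of dimension $(g+1)^n$ when $W$ is irreducible and either comes from a complex reflection group or is imprimitive of rank at least $3$, and that in rank one the ring has dimension exactly $g+1$. We give a short and elementary proof of the whole theorem, including the complex case. For the imprimitive groups the quotient is built by linear algebra from binary forms of degrees $g/2-1$ and $g/2$. For the complex groups its dimension is forced by the divisibility of certain Euler weights by $g+1$. We use neither the classification of the finite subgroups of $\mathrm{SL}_2(\CC)$ nor Hecke algebras.
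\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to reprove the main theorem of Cartaya and Griffeth \cite{CaGr} using little more than the character theory of finite groups and the commutativity of Dunkl operators. This includes the case of complex reflection groups, which \cite{CaGr} quotes from \cite{Gri1}.

\subsection{Historical background} Haiman \cite{Hai} conjectured, and Gordon \cite{Gor} proved, that the diagonal coinvariant ring of an irreducible real reflection group of rank $n$ and Coxeter number $h$ has a natural quotient of dimension $(h+1)^n$. Gordon's proof passes through the Knizhnik--Zamolodchikov functor to the Hecke algebra. For Weyl groups, Cherednik \cite{Che} found another proof using double affine Hecke algebras. The result was extended to complex reflection groups in \cite{GoGr}, and Griffeth \cite{Gri1} then raised the dimension to $(g+1)^n$. His proof combines a symmetry of the spherical Cherednik algebra, coming from the work of Berest and Chalykh \cite{BeCh}, with Rouquier's theory \cite{Rou} of highest weight covers of Hecke algebras.

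The quaternionic version of the problem is due to Cartaya and Griffeth. For the imprimitive groups they use the McKay correspondence and the classification by Crawley-Boevey and Holland \cite{CBH} of the finite-dimensional simple modules for rank one symplectic reflection algebras, and they find a suitable root case by case. Their upper bound in rank one, which they note also follows from work of McKay, comes from a Gr\"obner basis calculation for each of the five types of finite subgroup of $\mathrm{SL}_2(\CC)$. The recent preprint \cite{Gri2} gives a general correspondence between modules for symplectic reflection algebras and modules over the polynomial ring, but does not construct the modules needed here.

\subsection{Tools} We keep Gordon's strategy, which is to find a module with one-dimensional invariants for a deformation of $\CC[V]\rtimes W$. We also take from \cite{CaGr} the idea of using a sign-twisted tensor power $L^{\otimes n}$ for the imprimitive groups. The simplification lies in three steps.

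First, we write $L$ down: up to a sign character, it is the space of binary forms of degrees $g/2-1$ and $g/2$, so its dimension is visibly $g+1$. The operators on it are found by solving one linear equation. This is an instance of Crawley-Boevey's method \cite{CB2} for lifting representations of a quiver; for the relation between binary forms and McKay quivers, see \cite{Kir}.

Second, the exact dimension in rank one follows from one inequality for a semi-definite form on characters. The inequality is a case of a formula in \cite{CB1}, and we derive it directly.

Third, for a complex reflection group we induce a one-dimensional module of the spherical subalgebra, as in \cite{Gor} and \cite[\S4]{Gri1}. We then observe that, up to a shift, $(1-q)^n$ times the Hilbert series is a polynomial of degree at most $n$ in $q^{g+1}$. This determines the series, and it replaces all use of Hecke algebras and highest weight covers. We need one case of the Berest--Chalykh symmetry, and we prove it.

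Apart from textbook algebra, we quote only Cohen's description of the imprimitive groups, Stanley's description of semi-invariants, and the basic properties of Dunkl operators. These are stated in \ref{groups}, \ref{numerology} and \ref{Dunkl}.

\subsection{The zero-fiber ring} Let $V$ be an $n$-dimensional right vector space over the quaternions $\HH$. A \emph{quaternionic reflection group} of rank $n$ is a finite group $W\leq \mathrm{GL}_\HH(V)$ generated by \emph{reflections}, that is, by elements whose fixed space is a quaternionic hyperplane. We write $N$ for the number of reflections in $W$ and put $g=2N/n$. A complex reflection group acting on $\hh$ has a \emph{quaternionification} acting on $V=\hh\otimes_\CC\HH$, which as a complex representation is $\hh\oplus\hh^*$.

From now on $V$ is regarded as a complex vector space. The \emph{zero-fiber ring} $Z(W)$ is the quotient of $\CC[V]$ by the ideal generated by the homogeneous invariants of positive degree. It is finite-dimensional, and $Z(W)^W=\CC$.

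\subsection{The result}

\begin{theorem}[Cartaya--Griffeth]\label{main}
Suppose that $W$ is an irreducible imprimitive quaternionic reflection group of rank $n\geq 3$, or the quaternionification of an irreducible complex reflection group of rank $n$. Then $Z(W)$ has a graded $W$-equivariant quotient ring of dimension $(g+1)^n$. For every quaternionic reflection group $W$ of rank one, $\dim Z(W)=g+1=2|W|-1$.
\end{theorem}

As in \cite{CaGr}, the quotient is the associated graded of an irreducible representation of a symplectic reflection algebra \cite{EtGi}, attached either to $W$ or to a wreath product containing it. Cartaya and Griffeth conjecture the same bound for the remaining irreducible groups; we do not treat those.

\section{Preliminaries}

\subsection{The groups $W_n(\Gamma,\Delta)$}\label{groups} Let $\Gamma$ be a finite subgroup of $\HH^\times$. Its action on $\HH=\CC^2$ embeds it in $\mathrm{SL}_2(\CC)$, and the wreath product $\Gamma^n\rtimes\fS_n$ acts on $\HH^n$ by monomial matrices. For $\Delta\lhd\Gamma$ with $\Gamma/\Delta$ abelian, let $W_n(\Gamma,\Delta)$ be the kernel of the homomorphism
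$$\Gamma^n\rtimes\fS_n\to\Gamma/\Delta,\qquad (\gamma_1,\dots,\gamma_n)w\mapsto\gamma_1\cdots\gamma_n\Delta.$$
It has $|\Gamma|$ reflections over each transposition and $n(|\Delta|-1)$ diagonal reflections, so
\begin{equation}\label{g}
g=(n-1)|\Gamma|+2(|\Delta|-1).
\end{equation}
By Cohen \cite{Coh}, every irreducible imprimitive quaternionic reflection group of rank $n\geq3$ is conjugate to some $W_n(\Gamma,\Delta)$. The groups of rank one are the groups $\Gamma=W_1(\Gamma,\Gamma)$.

\subsection{Non-commutative fibers} The following lemma is Gordon's argument, in essentially the form used in \cite{Gri1} and \cite{CaGr}.

\begin{lemma}\label{fiber}
Let $W$ be normal in a finite group $G\leq\mathrm{GL}(V)$. Let $M$ be a $\CC G$-module and $\rho:V^*\to\End(M)$ a $G$-equivariant linear map such that each commutator $[\rho(u),\rho(v)]$ is the action of an element of $\CC G$. Suppose that $M^W$ is one-dimensional and generates $M$ under $\rho(V^*)$ and $G$. Then $M$ is isomorphic, as a $W$-module, to a graded quotient ring of $Z(W)$. In particular, $M$ is finite-dimensional.
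\end{lemma}

\begin{proof}
Let $F_d$ be the sum of the spaces $\rho(v_1)\cdots\rho(v_i)M^W$ with $i\leq d$. Since $M^W$ is $G$-stable, the $F_d$ are $G$-stable and exhaust $M$. The commutators preserve each $F_d$, so $\bigoplus_d F_d/F_{d-1}$ is a graded $\CC[V]$-module generated by the line $F_0$. It has no $W$-invariants in positive degree, so the invariant polynomials of positive degree kill $F_0$.
\end{proof}

\subsection{A commutator complex} Let $S=\CC[x,y]=\bigoplus_d S_d$ be the ring of polynomial functions on $\CC^2$, and let $B$ be a finite-dimensional $S\rtimes\Gamma$-module. Consider the maps
\begin{equation}\label{complex}
\End(B)\xrightarrow{\ d_0\ }\Hom(S_1,\End(B))\xrightarrow{\ d_1\ }\End(B)
\end{equation}
given by $d_0(\phi)(v)=[\phi,v]$ and $d_1(\psi)=[x,\psi(y)]-[y,\psi(x)]$. They are equivariant because $\Gamma\leq\mathrm{SL}_2(\CC)$, and $d_1d_0=0$ by the Jacobi identity. Since
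$$\tr(\phi\, d_1(\psi))=\tr([\phi,x]\psi(y))-\tr([\phi,y]\psi(x)),$$
the orthogonal complement of the image of $d_1$ for the trace form is
\begin{equation}\label{perp}
(\operatorname{im} d_1)^\perp=\ker d_0=\End_S(B).
\end{equation}

\subsection{Some numerology for complex reflection groups}\label{numerology} In the rest of this section, $W\leq\mathrm{GL}(\hh)$ is a non-trivial irreducible complex reflection group of rank $n$. We put $P=\CC[\hh]$ and write $\det$ for the determinant on $\hh$. For each reflecting hyperplane $H$, choose a linear form $\alpha_H$ with kernel $H$. The pointwise stabilizer $W_H$ is cyclic, of order $n_H$ say, and $N=\sum_H(n_H-1)$.

For $j\in\ZZ$, let $j_H\in\{0,\dots,n_H-1\}$ be the residue of $j$ modulo $n_H$, and put
$$\delta_j=\prod_H\alpha_H^{j_H},\qquad \delta=\prod_H\alpha_H^{n_H-1}=\delta_j\,\delta_{-1-j}.$$
By Stanley \cite{Sta}, the space of polynomials on which $W$ acts by $\det^{-j}$ is $\delta_jP^W$.

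Let $b_H\in\CC W_H$ be the element that acts on the character $\det^j$ of $W_H$ by $j_H$, for all $j$. Then $b=\sum_H b_H$ is central in $\CC W$, so it acts on each irreducible representation $\mu$ by a scalar $b(\mu)$. Taking traces, and noting that $W_H$ acts on $\alpha_H$ by $\det^{-1}$, we find
\begin{equation}\label{b}
b(\hh^*)=N/n\qquad\text{and}\qquad 0\leq b(\mu)\leq N,\quad\text{with $b(\mu)=N$ only for $\mu=\det{}^{-1}$.}
\end{equation}

\subsection{Dunkl operators}\label{Dunkl} Let $\cD$ be the ring of differential operators on $\hh$ with coefficients in $P[\delta^{-1}]$. For $k\in\CC$ and $y\in\hh$ put
$$T_y=\partial_y+k\sum_H\frac{\alpha_H(y)}{\alpha_H}\,b_H\ \in\ \cD\rtimes W.$$
The \emph{rational Cherednik algebra} $A_k$ is the subalgebra generated by $P$, $W$ and the $T_y$. We use the following facts \cite{DuOp,EtGi}. The $T_y$ commute; $wT_yw^{-1}=T_{w(y)}$ for $w\in W$; $[T_y,x]\in\CC W$ for $x\in\hh^*$; and, with $y\mapsto T_y$, multiplication is a bijection $P\otimes\Sym(\hh)\otimes\CC W\to A_k$.

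For dual bases $x_i$ of $\hh^*$ and $y_i$ of $\hh$, the Euler vector field is
\begin{equation}\label{Euler}
E=\sum_i x_i\partial_{y_i}=\sum_i x_iT_{y_i}-kb\ \in\ A_k.
\end{equation}
It commutes with $W$ and satisfies $[E,x]=x$ and $[E,T_y]=-T_y$. Given a $W$-module $\mu$, let the $T_y$ act on it by zero and induce to $A_k$. This gives the \emph{standard module} $M_k(\mu)=P\otimes\mu$. If $\mu$ is irreducible, $E$ acts on its part of polynomial degree $d$ by $d-kb(\mu)$.

\subsection{The spherical subalgebra} Let $e=|W|^{-1}\sum_{w\in W}w$. Each element of $eA_ke$ equals $De$ for a unique $D\in\cD^W$. This identifies $eA_ke$ with a subalgebra $U_k\subseteq\cD^W$ containing $E$. For instance, $U_0$ consists of all invariant differential operators with polynomial coefficients.

For a scalar $s$, conjugation by the formal power $\delta^s$ is the automorphism of $\cD$ that fixes functions and sends $\partial_y$ to $\partial_y-s\,\partial_y(\delta)/\delta$. It commutes with $W$ and sends $E$ to $E-sN$.

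\section{Proof of the main result}

\subsection{Outline} We first construct a module out of binary forms, and use it for the groups of rank one and for the groups $W_n(\Gamma,\Delta)$. The complex reflection groups are treated independently, in \ref{symmetry section}--\ref{complex section}.

\subsection{Binary forms}

\begin{lemma}\label{forms}
Let $n\geq 1$, $\Gamma$, $\Delta$ and $g$ be as in \ref{groups}. Assume that $\Delta\neq1$ and that $(n-1)|\Gamma|$ is even. Then there are a $\Gamma$-module $L$ of dimension $g+1$ and an equivariant linear map $\rho:S_1\to\End(L)$ such that
\begin{itemize}
\item[(a)] each element of $\Delta\setminus\{1\}$ has trace $-1$ on $L$, and $L\cong(\CC\Gamma)^{\oplus(n-1)}\oplus L'$ with $\dim (L')^\Delta=1$;
\item[(b)] $[\rho(x),\rho(y)]$ is the action of a central element of $\CC\Gamma$;
\item[(c)] $L$ is irreducible under $\rho(S_1)$ and $\Gamma$.
\end{itemize}
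\end{lemma}

\begin{proof}
For $m\geq1$, the $S\rtimes\Gamma$-module $B_m=(x,y)^{m-1}/(x,y)^{m+1}=S_{m-1}\oplus S_m$ has dimension $2m+1$. An element $\gamma\neq1$ with eigenvalues $\zeta^{\pm1}$ has trace
\begin{equation}\label{trace}
\tr_{B_m}(\gamma)=\sum_{i=-m}^m\zeta^i=\frac{\zeta^{m+1}-\zeta^{-m}}{\zeta-1}.
\end{equation}
Write $(n-1)|\Gamma|=2r$, and let $\epsilon$ be the determinant of the representation $(\CC\Gamma)^{\oplus(n-1)}$. If $\gamma$ has order $d$, it permutes the $2r$ basis vectors in $2r/d$ cycles, so $\epsilon(\gamma)=(-1)^{2r/d}=\zeta^r$. We take
$$m=g/2=r+|\Delta|-1,\qquad L=B_m\otimes\epsilon,\qquad L'=B_{|\Delta|-1}.$$

(a) By \eqref{trace}, the characters of $L$ and $L'$ agree away from the identity. Their dimensions differ by $2r$, so $L\cong(\CC\Gamma)^{\oplus(n-1)}\oplus L'$. For $\gamma\in\Delta\setminus\{1\}$ we have $\zeta^{|\Delta|}=1$, so the common trace is $-1$. As $\dim L'=2|\Delta|-1$, averaging over $\Delta$ gives $\dim(L')^\Delta=1$.

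(b) Fix $\gamma_0\in\Delta\setminus\{1\}$. By (a), the central element
$$\lambda=1+\frac{g+1}{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\gamma_0\gamma^{-1}$$
has trace zero on $L$. It also preserves the grading.

Every $S$-endomorphism $\phi$ of $L$ of degree zero is a scalar. Indeed, $\phi$ preserves $vS_{m-1}$ for each linear form $v$, so each square-free form in $S_m$ is an eigenvector. These forms are dense, so $\phi$ is a scalar on $S_m$, and $\phi(vf)=v\phi(f)$ shows that it is the same scalar on $S_{m-1}$.

Endomorphisms of non-zero degree are automatically orthogonal to $\lambda$, so $\lambda$ is orthogonal to all of $\End_S(L)$. By \eqref{perp}, $\lambda=d_1(\psi)$ for some $\psi$. Taking a homogeneous component and averaging over $\Gamma$, we may assume that $\psi$ is equivariant and that each $\psi(v)$ has degree $-1$. Put $\rho(v)=v+\psi(v)$. Operators of degree $\pm2$ vanish on $L$, so $[\rho(x),\rho(y)]=d_1(\psi)=\lambda$.

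(c) On a subspace $K$ stable under $\rho(S_1)$ and $\Gamma$, the commutator $\lambda$ has trace zero. Hence the rational number $\dim(K)/(g+1)=-\tr_K(\gamma_0)$ is an algebraic integer, and $K=0$ or $K=L$.
\end{proof}

\subsection{Finite subgroups of $\HH^\times$}

\begin{theorem}\label{rank one}
For every finite subgroup $\Gamma\leq\HH^\times$ we have $\dim Z(\Gamma)=2|\Gamma|-1$.
\end{theorem}

\begin{proof}
We may assume $\Gamma\neq1$, so that $S_1^\Gamma=0$. Let $\chi$ be the character of $Z=Z(\Gamma)$. On class functions consider the Hermitian form
$$(f,f')=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\bigl(2-\tr_{S_1}(\gamma)\bigr)f(\gamma)\overline{f'(\gamma)}.$$
The weight $2-\tr_{S_1}(\gamma)$ is zero at the identity and positive elsewhere, and $(1,1)=2$.

The number $(\chi,\chi)$ is the Euler characteristic of the $\Gamma$-invariant part of \eqref{complex} for $B=Z$. The cohomology of this complex on the left is $\End_S(Z)^\Gamma=Z^\Gamma=\CC$, and by \eqref{perp} the cohomology on the right is dual to it. Therefore $(\chi,\chi)\leq2$.

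Lemmas \ref{forms} and \ref{fiber}, with $n=1$ and $\Delta=\Gamma$, show that $Z$ has a quotient $L$ whose character is twice the regular character minus the trivial one. Hence
$$(\chi,1)=2-\dim(S_1\otimes Z)^\Gamma\leq 2-\dim(S_1\otimes L)^\Gamma=-2.$$
It follows that $(\chi+1,\chi+1)\leq2-4+2=0$, so $\chi(\gamma)=-1$ for all $\gamma\neq1$. Since $Z^\Gamma=\CC$ we have $\sum_\gamma\chi(\gamma)=|\Gamma|$, and thus $\chi(1)=2|\Gamma|-1$.
\end{proof}

\subsection{The imprimitive groups}

\begin{theorem}\label{imprimitive}
If $\Delta\neq1$ and $(n-1)|\Gamma|$ is even, then the zero-fiber ring of $W=W_n(\Gamma,\Delta)$ has a graded $W$-equivariant quotient ring of dimension $(g+1)^n$.
\end{theorem}

\begin{proof}
Take $L$ from Lemma \ref{forms}. Following \cite{CaGr}, let $G=\Gamma^n\rtimes\fS_n$ act on $M=L^{\otimes n}\otimes\mathrm{sgn}$, and let the $i$th summand of $V^*=S_1^{\oplus n}$ act through $\rho$ on the $i$th tensor factor. By (b), the commutators of these operators come from $\CC G$. By (c) and Burnside's theorem, they generate $\End(M)$ together with $\Gamma^n$, so $M$ is irreducible. By Lemma \ref{fiber}, it remains to check that $\dim M^W=1$.

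Decompose $L^\Delta=\bigoplus_\eta L_\eta$ according to the characters $\eta$ of $\Gamma/\Delta$. The $\Delta^n$-invariants in $L^{\otimes n}$ are the sum of the spaces $L_{\eta_1}\otimes\cdots\otimes L_{\eta_n}$, and $W\cap\Gamma^n$ acts on such a space by a character that is trivial exactly when $\eta_1=\cdots=\eta_n$. Hence $M^W\cong\bigoplus_\eta\Lambda^nL_\eta$. By (a), one $L_\eta$ has dimension $n$ and all the others have dimension $n-1$. So $\dim M^W=1$.
\end{proof}

\subsection{A symmetry of the spherical subalgebra}\label{symmetry section} We return to the complex reflection group $W\leq\mathrm{GL}(\hh)$ of \ref{numerology}. The next lemma is a case of the symmetries studied in \cite{BeCh} and \cite{Gri1}. The idea of recognizing the spherical subalgebra by the functions that it preserves comes from the theory of quasi-invariants \cite{BEG,BeCh}.

\begin{lemma}\label{symmetry}
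For every $k$, the map $D\mapsto\delta^{1-k}D\delta^{k-1}$ is an isomorphism $U_{2-k}\to U_k$.
\end{lemma}

\begin{proof}
We treat $k$ as an indeterminate and extend scalars to $\CC[k]$; the lemma follows by specialization. We claim that
\begin{equation}\label{description}
U_k=\{D\in\cD^W \mid D\text{ preserves }\delta_j^{1-k}P^W\text{ for all }j\in\ZZ\}.
\end{equation}
Applied to $k$ and to $2-k$, this proves the lemma, because $\delta^{1-k}\delta_j^{k-1}=\delta_{-1-j}^{1-k}$.

\emph{The inclusion $\subseteq$.} Let $\cD\rtimes W$ act on $\delta_j^{1-k}P[\delta^{-1}]$, with $W$ fixing the formal power $\delta_j^{1-k}$. This is possible because $d\delta_j/\delta_j$ is invariant. Then $W$ acts on $u=\delta_j^{1-k}/\delta_j$ by $\det^j$, and for $f\in P$ we have
$$T_y(uf)=u\,\partial_y(f)+k\sum_H\frac{\alpha_H(y)}{\alpha_H}(b_H-j_H)(uf).$$
Now $P=P^{W_H}+\alpha_HP$, and $b_H-j_H$ kills $uP^{W_H}$ and preserves $u\alpha_HP$. So $A_k$ preserves $uP$, and $U_k$ preserves $(uP)^W=u\delta_jP^W=\delta_j^{1-k}P^W$.

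\emph{The inclusion $\supseteq$.} Let $D$ belong to the right side of \eqref{description}. It suffices to show that the principal symbol of $D$ has no pole along any hyperplane $H$. For then the symbol lies in $(P\otimes\Sym(\hh))^W$, and substituting Dunkl operators in it gives an element of $U_k$ with the same symbol. We subtract this element and use induction on the order.

The symbol is polynomial in $k$, so to check for poles we may specialize $k$ to an arbitrary irrational number. Put $\ell=n_H$ and choose $p\in H$ with stabilizer $W_H$. Take affine coordinates $t=\alpha_H$ and $z=(z_2,\dots,z_n)$ centered at $p$, with the $z_i$ fixed by $W_H$. Interpolating on the orbit of $p$ and averaging shows that $P^W$ is dense in $R=\CC[[t^\ell,z]]$. For $0\leq j<\ell$, the polynomial $\delta_j/t^j$ is a unit of $R$. By continuity, $D$ therefore preserves $t^{(1-k)j}R$.

Since $D$ is $W_H$-invariant, it has a Laurent expansion
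$$D=\sum_{r\leq r_0}t^{-r\ell}D_r(\theta),\qquad\theta=t\partial_t,$$
where each $D_r$ is a polynomial in $\theta$ whose coefficients are differential operators in $z$. We have $D(t^sf(z))=\sum_r t^{s-r\ell}D_r(s)f$. So for $r>0$, the polynomial $D_r$ vanishes at the numbers
$$s=(1-k)j+i\ell,\qquad 0\leq j<\ell,\quad 0\leq i<r.$$
These $r\ell$ numbers are distinct, so $D_r(\theta)$ is divisible by the product of the corresponding factors $\theta-s$. The symbol of each factor is divisible by $t$. Hence the symbol of $t^{-r\ell}D_r(\theta)$ has no pole at $t=0$, and the same holds for $D$.
\end{proof}

\subsection{Integrality} The case $k=2$ of the symmetry has the following consequence, which is related to the symmetries of fake degrees in \cite{BeCh} and \cite{Gri1}.

\begin{lemma}\label{integrality}
For every irreducible $W$-module $\mu$, the number $2b(\mu)$ is an integer. In particular, $g=2b(\hh^*)$ is an integer.
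\end{lemma}

\begin{proof}
The $U_2$-module $M_2(\mu)^W=(P\otimes\mu)^W$ is non-zero, since every irreducible representation of $W$ occurs in $P$. Lemma \ref{symmetry} makes it a $U_0$-module on which $E$ is diagonalizable with eigenvalues in $N-2b(\mu)+\ZZ_{\geq0}$. Let $v$ be an eigenvector with the lowest eigenvalue. It is killed by $f(\partial)$ for each homogeneous $f\in\Sym(\hh)^W$ of positive degree.

For large $a$, the ideal generated by these $f$ contains $\Sym^a(\hh)$. So we may write
$$E(E-1)\cdots(E-a+1)=\sum_{|\beta|=a}\frac{a!}{\beta!}\,x^\beta\partial^\beta=\sum_iD_i\,f_i(\partial),$$
with $f_i$ as above and with differential operators $D_i$ having polynomial coefficients. After averaging over $W$, the $D_i$ lie in $U_0$. Thus the left side kills $v$, and the eigenvalue of $v$ is an integer.
\end{proof}

\subsection{The complex reflection groups}\label{complex section} Put $\kappa=2+2/g=2(g+1)/g$.

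\begin{lemma}\label{weights}
Let $M$ be an $A_\kappa$-module that is the direct sum of finite-dimensional $E$-eigenspaces $M_d$, with eigenvalues $d\in\ZZ$ bounded below. Then $(1-q)^n\sum_d\dim(M_d)\,q^d$ is a linear combination of the powers $q^{-i(g+1)}$ with $0\leq i\leq n$.
\end{lemma}

\begin{proof}
Suppose $M\neq0$ and let $d$ be its lowest eigenvalue. The $T_y$ kill $M_d$, so by \eqref{Euler} any irreducible $W$-submodule $\mu\subseteq M_d$ satisfies
$$d=-\kappa\, b(\mu)=-\frac{g+1}{g}\cdot2b(\mu).$$
By Lemma \ref{integrality}, $g+1$ divides $gd$, and hence divides $d$. By \eqref{b}, $0\geq d\geq-\kappa N=-n(g+1)$. So $q^d$ is one of the listed powers.

The standard module $M_\kappa(M_d)$ has Hilbert series $\dim(M_d)\,q^d/(1-q)^n$, and the natural map $M_\kappa(M_d)\to M$ is bijective on the $d$-eigenspaces. Its kernel and cokernel satisfy the hypotheses and have only eigenvalues greater than $d$. Since a lowest eigenvalue is never positive, descending induction on $d$ completes the proof.
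\end{proof}

\begin{theorem}\label{complex case}
There is an irreducible $A_\kappa$-module $L$ with $\dim L^W=1$ and $\dim L=(g+1)^n$.
\end{theorem}

\begin{proof}
Let $k=2-\kappa=-n/N$, and consider the action of $A_k$ on $P$. For $x\in\hh^*$, \eqref{Euler} and \eqref{b} give
$$\sum_ix_iT_{y_i}(x)=(1+kN/n)x=0,$$
so the constants $T_{y_i}(x)$ vanish. Thus the polynomials without constant term form a submodule, and the quotient is a one-dimensional module on which $W$ acts trivially and $E$ acts by zero. By Lemma \ref{symmetry}, $U_\kappa$ has a one-dimensional module $\CC$ on which $E$ acts by the integer $-(1-k)N=-N-n$.

The module $M=A_\kappa e\otimes_{U_\kappa}\CC$ is generated by $M^W=eM=\CC$, so it is finite-dimensional by Lemma \ref{fiber}. Let $L$ be an irreducible quotient of $M$. The image of the generator is non-zero, so $\dim L^W=1$, and $E$ is diagonalizable on $L$ with integer eigenvalues. By Lemma \ref{weights},
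$$q^{n(g+1)}(1-q)^n\sum_d\dim(L_d)\,q^d=F(q^{g+1})$$
for a polynomial $F$ of degree at most $n$. Since $L$ is finite-dimensional, $F$ vanishes to order at least $n$ at $1$. Hence $F(t)=c(1-t)^n$ with $c\neq0$, and
$$\sum_d\dim(L_d)\,q^d=c\,q^{-n(g+1)}(1+q+\cdots+q^g)^n.$$
Finally, let $\mu$ be an irreducible $W$-submodule of the lowest eigenspace. Then $L=A_\kappa\mu=P\mu$, so $\mu$ is the whole eigenspace. Since $\kappa b(\mu)=n(g+1)$, we have $b(\mu)=N$, and \eqref{b} gives $c=\dim\mu=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} The groups of rank one, including the trivial group, are covered by Theorem \ref{rank one}. For the quaternionification of a non-trivial irreducible complex reflection group, apply Lemma \ref{fiber} with $G=W$ to the module of Theorem \ref{complex case}, on which $V^*=\hh^*\oplus\hh$ acts through the operators $x$ and $T_y$.

There remain the irreducible groups $W=W_n(\Gamma,\Delta)$. If $\Gamma$ is abelian, it is conjugate into $\CC^\times$, so $W$ is the quaternionification of an irreducible complex reflection group. If $\Gamma$ is not abelian, then $\Delta\neq1$, and $|\Gamma|$ is even because $\CC^2$ is an irreducible representation of $\Gamma$. Theorem \ref{imprimitive} then applies. \qed

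\end{document}
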